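\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[a4paper,margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}[Lemma]{Theorem}
\theoremstyle{remark}
\newtheorem{Remark}[Lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Lm}{\mathcal{L}^{n+1}}
\newcommand{\Hn}{\mathcal{H}^{n}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Der}{\mathrm{D}}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\reach}{reach}
\DeclareMathOperator{\Nor}{Nor}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\trace}{trace}

\title{Soap bubbles of positive reach via one parallel hypersurface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
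We give a short proof of the theorem of Hug and Santilli (2022) that
characterizes finite unions of Wulff shapes, among sets of positive reach, by
the proportionality of two generalized curvature measures. All computations
take place on one outer parallel hypersurface, and rigidity is obtained by
counting inscribed Wulff shapes.

The theorem was stated for sets of finite volume, but its original proof needs
compactness. We prove the mean curvature case for all sets of finite volume. In
higher order we show by an example that the statement can fail for unbounded
sets, and we prove it under a boundedness condition that is also necessary.
\end{abstract}

\paragraph{\small MSC-classes 2020.}{\small 53C65, 53C42, 49Q10, 28A75.}
\paragraph{\small Keywords.}{\small Positive reach, curvature measures, Wulff
shapes, Heintze--Karcher inequality.}

\tableofcontents

\section{Introduction}

Round spheres are the only closed, connected, embedded hypersurfaces of
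Euclidean space on which an elementary symmetric function of the principal
curvatures is constant. This \emph{soap bubble theorem} is due to Alexandrov
\cite{Al} for the mean curvature, and to Ros \cite{Ro} and Korevaar \cite{Kor}
in higher order. He, Li, Ma and Ge \cite{HLMG} carried it over to normed spaces,
where Wulff shapes replace balls.

Smoothness can be dispensed with in two ways. One may study critical points of
the perimeter, as in \cite{DM,DKS}, or one may express the hypothesis through
Federer's curvature measures \cite{Fe}. For convex bodies the second problem was
solved by Schneider \cite{Sc}; see also Kohlmann \cite{Koh} and, for general
norms, \cite{Hu,ALWX,Sa1}. Hug and Santilli \cite{HS} went beyond convexity and
treated sets of positive reach. Their theorem is the subject of this paper.

Let $\phi$ be a uniformly convex $\mathcal C^2$-norm on $\R^{n+1}$, $n\ge1$,
with dual norm $\|\cdot\|$ and Wulff shape $\W=\{x:\|x\|\le1\}$. A set $C$ of
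positive reach has a normal bundle $N^\phi(C)\subseteq\partial C\times\partial\W$.
Its \emph{generalized curvature measures} are the coefficients in the local
Steiner formula
\begin{equation}\label{steiner}
\Lm\big(\{a+s\eta:(a,\eta)\in N^\phi(C)\cap B,\ 0<s\le t\}\big)
=\sum_{j=0}^n t^{j+1}\,\Theta^\phi_{n-j}(C,B),
\end{equation}
for small $t>0$ and bounded Borel sets $B$. We write $\mathcal A(C)$ for the set
of Alexandrov points of $C$, $\bm h^\phi_{C,i}$ for the pointwise mean curvatures
at these points, and $\mathcal P^\phi$ for the $\phi$-perimeter. The definitions
are recalled in Section~\ref{sec:prel}.

\begin{theorem}[cf.\ Section \ref{sec:bubble}]\label{A}
Let $k\in\{1,\dots,n\}$, let $C\subseteq\R^{n+1}$ be a set of positive reach with
$0<\Lm(C)<\infty$, and suppose that
\[
\Theta^\phi_{n-k}(C,\cdot)=\lambda\,\Theta^\phi_n(C,\cdot)
\qquad\text{for some }\lambda\in\R .
\]
If $k\ge2$, assume in addition:
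\begin{enumerate}
\item[\rm(a)] $\lambda\ne0$ and $\Theta^\phi_{n-k+1}(C,\cdot)\ge0$;
\item[\rm(b)] for each $i\in\{1,\dots,k-2\}$, either
$\Theta^\phi_{n-i}(C,\cdot)\ge0$, or $\bm h^\phi_{C,i}\ge0$ holds $\Hn$ a.e.\ on
$\mathcal A(C)$;
\item[\rm(c)] every connected component of $C$ with interior points is bounded.
\end{enumerate}
Then $\lambda>0$, and there are finitely many points $z_1,\dots,z_N$ such that
\[
\Int C=\bigcup_{i=1}^N\Int(z_i+\rho\W),\qquad
\rho=\Big(\frac{\binom nk}{(k+1)\lambda}\Big)^{1/k}
=\frac{(n+1)\Lm(C)}{\mathcal P^\phi(C)} .
\]
The sets $z_i+\rho\W$ are components of $C$, and their mutual
$\|\cdot\|$-distances are at least $2\reach^\phi(C)$.
\end{theorem}

Apart from (c), this is \cite[Theorem 6.15]{HS}, the precise form of
\cite[Theorem A]{HS}. Only the interior of $C$ can be determined, since for
$k<n$ one may add an isolated point to $C$. Condition (c) is absent from the
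statement in \cite{HS}. However, the Minkowski formulae
\cite[Theorem 6.8]{HS} are derived there by expanding the volume of $C+t\W$,
which is finite only if $C$ is compact. This restriction is not an artefact of
the proof.

\begin{theorem}[cf.\ Section \ref{sec:example}]\label{B}
Let $\phi$ be the Euclidean norm, $n=14$ and $k=12$. There is a connected,
unbounded, smooth closed domain $C\subseteq\R^{15}$ of positive reach and finite
volume such that $\Theta^\phi_{n-k}(C,\cdot)=7\,\Theta^\phi_n(C,\cdot)$ and
$\Theta^\phi_{n-i}(C,\cdot)\ge0$ for $i=1,\dots,k$.
\end{theorem}

Thus the statement in \cite{HS} is false without some further hypothesis. On the
other hand, its conclusion implies (c), by Remark~\ref{rem:sharp}. Hence
Theorem~\ref{A} proves that statement for every set for which it is true.

The proof in \cite{HS} builds a curvature theory for arbitrary closed sets upon
the fine differentiability results of \cite{KS}. It applies this theory to
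$\R^{n+1}\setminus\Int C$, which need not have positive reach, to obtain a
Heintze--Karcher inequality. It then compares the normal bundles of the two
sets, and settles the equality case by the classification of umbilical
$\mathcal C^{1,1}$-hypersurfaces in \cite{DKS}. The extension to $\lambda=0$ in
\cite[Appendix A]{Sa2} relies on the same results.

We use none of this. A Wulff shape that touches $\partial C$ from inside, once
its radius is increased by $\eps$, touches the $\mathcal C^{1,1}$-hypersurface
$\Sigma=\partial(C+\eps\W)$ from inside. So the normal lines of $\Sigma$ sweep
out the interior of $C$ as well as the outer tube, and one polynomial Jacobian
governs both. The resulting bound on the volume of inner parallel sets limits
the \emph{number} of inscribed Wulff shapes of radius $\rho$, and this gives the
equality case without any discussion of umbilicity. Sections \ref{sec:prel} and
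\ref{sec:main} contain the whole proof for compact sets, and more generally
under (c). Section \ref{sec:unbounded} concerns only unbounded sets.

The combination of a Minkowski formula with the inward normal map is the method
of Montiel and Ros \cite{MR}, applied to convex bodies in
\cite{Koh,Hu,ALWX,Sa1}. Computing curvature measures on a parallel hypersurface
goes back to Federer \cite{Fe} and Z\"ahle \cite{Za}, and Lemma~\ref{lem:mink} is
proved as in \cite{HS}. Our counting step is closest to the work of Julin and
Niinikoski \cite[Proposition 3.3]{JN}, who detect balls through the volumes of
inner parallel sets and their enlargements; see \cite{Sa3} for an anisotropic
version.

We do not determine the pairs $(n,k)$ with $k\ge2$ for which (c) is automatic,
and we do not discuss the variants \cite[Theorem 6.16, Corollary 6.18]{HS}.

\section{Preliminaries}\label{sec:prel}

\subsection{Notation and basic facts}

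The scalar product is $\bullet$, its norm is $|\cdot|$, and $\sigma_j$ is the
$j$-th elementary symmetric function. We use Rademacher's theorem, the area
formula and the divergence theorem freely.

The norm $\|\cdot\|$ is again uniformly convex and $\mathcal C^2$, and
$\nabla\phi:\mathbf S^n\to\partial\W$ inverts the Gauss map of $\W$; see
\cite[Section 2.5]{Sb}. Also $\nabla\phi(u)\bullet u=\phi(u)$. Put
$g=\frac12\|\cdot\|^2$. Then $\nabla g(t\nabla\phi(u))$ is a positive multiple of
$u$ for $t>0$. Since $\Der^2g$ is positive definite and $0$-homogeneous, there is
$\Lambda\ge1$ with
\[
|\nabla g(p)-\nabla g(q)|\le\Lambda|p-q|,\qquad
(\nabla g(p)-\nabla g(q))\bullet(p-q)\ge\Lambda^{-1}|p-q|^2 .
\]
The $\phi$-perimeter of a set is the integral, over its reduced boundary, of
$\phi$ of the exterior normal. By the divergence theorem,
$\rho\,\mathcal P^\phi(\rho\W)=(n+1)\Lm(\rho\W)$.

We need Maclaurin's inequalities in the following form. If $\kappa\in\R^n$,
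$\sigma_i(\kappa)\ge0$ for $i<k$ and $\sigma_k(\kappa)=\binom nk\rho^{-k}$ with
$\rho>0$, then
\begin{equation}\label{mac}
\sigma_i(\kappa)\ge\tbinom ni\rho^{-i}\qquad\text{for }0\le i\le k .
\end{equation}
Indeed, adding $t>0$ to all entries of $\kappa$ makes $\sigma_1,\dots,\sigma_k$
positive. Newton's inequalities \cite[Theorem 51]{HLP} then say that
$\log(\sigma_i/\binom ni)$ is concave in $i\in\{0,\dots,k\}$. Now let $t\to0$.

\subsection{Distance function and normal bundle}

Throughout, $C$ is a closed set of positive Euclidean reach,
$0<R<\reach(C)$ and $V=\Lm(C)$. Let $\Nor(C,a)$ be the convex cone polar to the
tangent cone of $C$ at $a$. The only fact about reach that we use is Federer's
inequality \cite[Theorem 4.18]{Fe}:
\begin{equation}\label{fed}
v\bullet(b-a)\le\frac{|v|\,|b-a|^2}{2R}\qquad
\text{for }a,b\in C,\ v\in\Nor(C,a).
\end{equation}
Let $\delta(x)=\min_{b\in C}\|x-b\|$ and $C_t=\{\delta\le t\}=C+t\W$. Nearest
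points are taken with respect to $\|\cdot\|$, and $\reach^\phi(C)$ is the
supremum of all $t$ such that they are unique on $C_t$. The normal bundle
$N^\phi(C)$ consists of all $(a,\eta)\in C\times\partial\W$ with
$\delta(a+t\eta)=t$ for some $t>0$. Fix $\eps>0$ so small that
$|\nabla g|\le R/(4\Lambda)$ on $3\eps\W$.

\begin{Lemma}\label{lem:proj}
Each $x\in C_{3\eps}$ has a unique nearest point $\xi(x)\in C$, and $\xi$ is
Lipschitz. If $a\in C$ and $\|p\|\le3\eps$, then $\xi(a+p)=a$ if and only if
$\nabla g(p)\in\Nor(C,a)$.
\end{Lemma}

\begin{proof}
Call $(a,p)$ a normal pair if $a\in C$, $\|p\|\le3\eps$ and
$\nabla g(p)\in\Nor(C,a)$. If $a$ is nearest to $x\in C_{3\eps}$, then $(a,x-a)$
is a normal pair, by the first order condition for a minimum. Let $(a,p)$ and
$(b,q)$ be normal pairs and $h=(a+p)-(b+q)$, so that $p-q=(b-a)+h$. Using
\eqref{fed} at $a$ and at $b$, we get
\[
\frac{|p-q|^2}{\Lambda}\le(\nabla g(p)-\nabla g(q))\bullet(b-a+h)
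\le\frac{|b-a|^2}{4\Lambda}+\Lambda|p-q|\,|h| .
\]
As $|b-a|^2\le2|p-q|^2+2|h|^2$, it follows that $|p-q|\le(2\Lambda^2+1)|h|$. So a
normal pair is a Lipschitz function of its sum, which proves all assertions.
\end{proof}

The difference $\frac12\delta^2(x')-\frac12\delta^2(x)$ lies between the values
of $g(x'-b)-g(x-b)$ at $b=\xi(x')$ and $b=\xi(x)$. Hence $\frac12\delta^2$ has the
Lipschitz gradient $\nabla g(x-\xi(x))$ in $\Int C_{3\eps}$, and $\partial C_t$ is a
$\mathcal C^{1,1}$-hypersurface for $0<t\le2\eps$. Put
\[
\Sigma=\partial C_\eps,\qquad \nu(y)=\frac{y-\xi(y)}{\eps},\qquad
F(y,t)=\xi(y)+t\nu(y)\qquad(y\in\Sigma,\ t\in\R).
\]
The exterior unit normal $u$ of $C_\eps$ satisfies $\nu=\nabla\phi(u)$. By
Lemma~\ref{lem:proj}, the maps $\psi=(\xi,\nu):\Sigma\to N^\phi(C)$ and
$F(\cdot,t):\Sigma\to\partial C_t$, $0<t\le2\eps$, are bi-Lipschitz bijections,
and $u(y)$ is also the exterior normal of $C_t$ at $F(y,t)$. The set
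$\xi(\Sigma)\subseteq\partial C$ is closed and contains $\xi(x)$ for all
$x\in C_\eps\setminus C$. Therefore $\partial C=\xi(\Sigma)$, and in particular
$\Lm(\partial C)=0$.

\subsection{Curvatures and the Steiner formula}

Call $y\in\Sigma$ \emph{regular} if $u$ is differentiable at $y$ along $\Sigma$.
Almost every point is regular. At such a point, $\Der\nu=A\circ\Der u$ on
$T=u^\perp$, where $\Der u$ is symmetric and $A=\Der(\nabla\phi)(u)|T$ is
positive definite. So $\Der\nu$ is self-adjoint for the scalar product given by
$A^{-1}$, with real eigenvalues $\chi_1,\dots,\chi_n$. At its point with normal
$u$, the boundary of $s\W$ has second fundamental form $(sA)^{-1}$. Comparison of
second fundamental forms gives:
\begin{equation}\label{touch}
\text{if } y\in x+s\W\subseteq C_\eps, \text{ then }\chi_i(y)\le1/s
\text{ for all } i.
\end{equation}
Taking $x=\xi(y)$ gives $\chi_i\le1/\eps$. The shape $F(y,2\eps)+\eps\W$ touches
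$\Sigma$ at $y$ from outside, so likewise $\chi_i\ge-1/\eps$.

Since $F(y,t)=y+(t-\eps)\nu(y)$, the differential of $F(\cdot,t)$ maps $T$ to
itself, with determinant
\[
J(y,t)=\prod_{i=1}^n(1-\eps\chi_i+t\chi_i)=:\sum_{j=0}^nP_j(y)\,t^j .
\]
The $P_j$ are bounded, $P_0=\det\Der\xi\ge0$, and $J>0$ for $0<t\le\eps$. Let
$\mu=\phi(u)\,\Hn\llcorner\Sigma$. As $\nu\bullet u=\phi(u)$, the Jacobian of $F$
with respect to $\mu\times dt$ is $|J|$. The area formula now yields
\eqref{steiner} for $t\le\eps$, with
\begin{equation}\label{theta}
\Theta^\phi_{n-j}(C,B)=\frac1{j+1}\int_{\psi^{-1}(B)}P_j\,d\mu .
\end{equation}
Since $\psi$ is injective, the proportionality in Theorem~\ref{A} means that
\begin{equation}\label{hyp}
P_k=cP_0\quad\text{a.e.\ on }\Sigma,\qquad c=(k+1)\lambda ,
\end{equation}
and $\Theta^\phi_{n-j}(C,\cdot)\ge0$ means that $P_j\ge0$ a.e. The \emph{principal
curvatures} of $C$ are
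$\kappa_i=\chi_i/(1-\eps\chi_i)\in[-\frac1{2\eps},\infty]$. Where $P_0>0$ they are
finite, and
\begin{equation}\label{JP}
J(y,t)=P_0\prod_{i=1}^n(1+t\kappa_i),\qquad P_j=P_0\,\sigma_j(\kappa).
\end{equation}

A point $a\in\partial C$ is an \emph{Alexandrov point} if there is exactly one
$\eta$ with $(a,\eta)\in N^\phi(C)$ and the normal is differentiable at $a$. This
means that $\eta'=\eta+L\pi(b-a)+o(|b-a|)$ for $(b,\eta')\in N^\phi(C)$ as $b\to a$,
where $\pi$ is the orthogonal projection onto the tangent hyperplane and $L$ is
an endomorphism of that hyperplane. Then $\bm h^\phi_{C,i}(a)$ is $\sigma_i$ of the
eigenvalues of $L$.

\begin{Remark}
These notions agree with those of \cite{HS}. Suppose that exactly
$\kappa_1,\dots,\kappa_m$ are finite at $y$, let $\tau_i$ be eigenvectors for the
$\chi_i$, and put $\omega=\eps^{m-n}\prod_{i\le m}(1-\eps\chi_i)$. Then
$P_j=\omega\,\sigma_{j+m-n}(\kappa_1,\dots,\kappa_m)$, which is
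$\omega\bm H^\phi_{C,j}$ in the notation of \cite{HS}. The formula
$\Der\psi(\tau_i)=((1-\eps\chi_i)\tau_i,\chi_i\tau_i)$ shows that $\psi$ has
Jacobian $\omega/J^\phi_C$. So the area formula turns \eqref{theta} into
\cite[Definition 6.2]{HS}. Alexandrov points are defined in
\cite[Definition 5.8]{HS} by twice differentiability of a semiconvex function
whose epigraph describes $C$. This amounts to differentiability of its
subdifferential, that is, of the normal.
\end{Remark}

\section{Curvature measures and soap bubbles}\label{sec:main}

\subsection{The Minkowski formula}

\begin{Lemma}\label{lem:mink}
If $C$ is compact and \eqref{hyp} holds, then
\begin{equation}\label{mink}
(n+1-k)\int_\Sigma P_{k-1}\,d\mu=k\,c\,(n+1)V .
\end{equation}
\end{Lemma}

\begin{proof}
For $0<t\le\eps$ compute $(n+1)\Lm(C_t)$ by the Steiner formula and by the
divergence theorem:
\[
(n+1)\Big(V+\sum_j\frac{t^{j+1}}{j+1}\int P_j\,d\mu\Big)
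=\sum_jt^j\int(\xi\bullet u)P_j\,d\Hn+\sum_jt^{j+1}\int P_j\,d\mu .
\]
The coefficients of $t^0$ and $t^k$ give
\[
\int(\xi\bullet u)P_0\,d\Hn=(n+1)V,\qquad
\int(\xi\bullet u)P_k\,d\Hn=\frac{n+1-k}{k}\int P_{k-1}\,d\mu .
\]
Now use $P_k=cP_0$.
\end{proof}

\subsection{Inscribed Wulff shapes}

\begin{Lemma}\label{lem:inner}
Let $y\in\Sigma$, $t>0$ and $\xi(y)\in x+t\W\subseteq C$. Then $x=F(y,-t)$. If $y$
is regular, then $P_0(y)>0$ and $\kappa_i(y)\le1/t$ for all $i$; moreover
$\xi(y)\in\mathcal A(C)$ and $\bm h^\phi_{C,i}(\xi(y))=\sigma_i(\kappa(y))$.
\end{Lemma}

\begin{proof}
Put $a=\xi(y)$. Since $x+(t+\eps)\W\subseteq C_\eps$ and $y\in\partial C_\eps$,
\[
t+\eps\le\|y-x\|\le\|y-a\|+\|a-x\|\le\eps+t .
\]
Strict convexity gives $a-x=t\nu(y)$. If $y$ is regular, \eqref{touch} gives
$\chi_i\le1/(t+\eps)$, whence $P_0>0$ and $\kappa_i\le1/t$.

The identity $a-x=t\nu(y)$ shows that $y$ is the only point of $\Sigma$ over $a$.
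By compactness, $\xi(y')\to a$ forces $y'\to y$. As $\Der\xi(y)$ is invertible on
$T$, we obtain $\nu(y')-\nu(y)=L\pi(\xi(y')-a)+o(|\xi(y')-a|)$ with
$L=\Der\nu(y)\circ\Der\xi(y)^{-1}$. The eigenvalues of $L$ are the $\kappa_i$.
\end{proof}

\subsection{The soap bubble theorem}\label{sec:bubble}

\begin{Theorem}\label{thm:conn}
Let $C$ be connected with $0<V<\infty$, and assume \eqref{hyp} and \eqref{mink}. If
$k\ge2$, assume also {\rm(a)} and {\rm(b)} of Theorem~\ref{A}. Then $c>0$ and $C$ is
a translate of $\rho\W$, where $c=\binom nk\rho^{-k}$.
\end{Theorem}

\begin{proof}
For $x\in\Int C$ and $y\in\Sigma$ put
\[
d(x)=\max\{t:x+t\W\subseteq C\},\qquad
\tau(y)=\max\{t\ge0:F(y,-t)+t\W\subseteq C\}.
\]
The shapes $F(y,-t)+t\W$ increase with $t$ and contain $\xi(y)$. The function
$\tau$ is upper semicontinuous; let $G=\{\tau>0\}$. Since $x+d(x)\W$ meets
$\partial C=\xi(\Sigma)$, Lemma~\ref{lem:inner} shows that
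\begin{equation}\label{cover}
\text{every $x\in\Int C$ equals $F(y,-d(x))$ for some $y\in G$ with
$d(x)\le\tau(y)$.}
\end{equation}
In particular $\mu(G)>0$. At almost every point of $G$ we have $P_0>0$,
$\kappa_i\le1/\tau$ and $\sigma_k(\kappa)=c$. We also have $\sigma_i(\kappa)\ge0$
there for $i<k$. This follows from \eqref{JP} if $\Theta^\phi_{n-i}(C,\cdot)\ge0$.
Otherwise it follows from Lemma~\ref{lem:inner}, because the preimage of an
$\Hn$ null set under $\xi$ meets $\{P_0>0\}$ in a null set.

Let $p=\int_GP_0\,d\mu>0$. Since $P_{k-1}\ge0$, \eqref{mink} gives $c\ge0$, and
$c>0$ if $k=1$. So $c>0$ in all cases, and $\rho$ is defined. By \eqref{mac}, the
left side of \eqref{mink} is at least
$(n+1-k)\binom n{k-1}\rho^{1-k}p=k\,c\,\rho\,p$. Hence
\begin{equation}\label{pV}
\rho\,p\le(n+1)V .
\end{equation}

Again by \eqref{mac}, $n/\rho\le\sigma_1(\kappa)\le n/\tau$, so $\tau\le\rho$ a.e.\ on
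$G$. For $0\le t\le\tau$ the factors $1-t\kappa_i$ are non-negative, and the
inequality of arithmetic and geometric means gives
$0\le J(y,-t)\le P_0(1-t/\rho)^n$. By \eqref{cover}, the area formula and
\eqref{pV}, we obtain for $0\le s<\rho$
\begin{equation}\label{key}
\Lm(\{d>s\})\le\int_{\{\tau>s\}}P_0\int_s^{\tau}\Big(1-\frac t\rho\Big)^ndt\,d\mu
\le\frac{\rho\,p}{n+1}\Big(1-\frac s\rho\Big)^{n+1}
\le V\Big(1-\frac s\rho\Big)^{n+1}.
\end{equation}

We use \eqref{key} at both ends of its range. Let
$Z=\{z:z+\rho\W\subseteq C\}$. For $s=0$ equality holds throughout, so $\tau=\rho$
a.e.\ on $G$. By \eqref{cover}, almost every point of $C$ then lies in $Z+\rho\W$.
Next take $N$ distinct points $z\in Z$. For $s$ close to $\rho$, the sets
$z+(\rho-s)\Int\W$ are disjoint and contained in $\{d>s\}$, so \eqref{key} gives
$N\Lm(\rho\W)\le V$. Therefore $Z$ is finite and
\[
V\le\Lm(Z+\rho\W)\le\#Z\cdot\Lm(\rho\W)\le V .
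\]
Thus the shapes $z+\rho\W$, $z\in Z$, have disjoint interiors. They cover $\Int C$,
because the uncovered part is open and null.

Let $B=z+\rho\W$ be one of them. By strict convexity the others meet $B$ in
finitely many points. So each $a\in\partial B$ is a limit of points outside
$Z+\rho\W$, and hence $a\in\partial C$. Writing $a=\xi(y)$, Lemma~\ref{lem:inner}
gives $\nu(y)=(a-z)/\rho$. Consequently every point of $(B+\eps\W)\setminus B$ has
the form $F(y,t)$ with $0<t\le\eps$, and does not belong to $C$. So $B$ is open and
closed in $C$, and $C=B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
For $a\in C$, the set $\xi(a+\eps\W)$ is connected and contains $C\cap(a+\eps\W)$.
So the components of $C$ have mutual distance at least $\eps$. Each of them
therefore has positive reach and inherits the hypotheses. Those without interior
points have volume zero. The others satisfy \eqref{mink}: by Lemma~\ref{lem:mink}
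if they are bounded, and by Theorem~\ref{thm:k1} below if they are unbounded, in
which case $k=1$. By Theorem~\ref{thm:conn} they are translates of $\rho\W$, and
there are finitely many because $V<\infty$. This also gives
$\rho\,\mathcal P^\phi(C)=(n+1)V$.

Finally, let $B\ne C$ be one of these components. Join $B$ to the closed set
$C\setminus B$ by a shortest segment. Its midpoint has two nearest points in $C$,
so its length is at least $2\reach^\phi(C)$.
\end{proof}

\begin{Remark}\label{rem:sharp}
Suppose $\Int C$ is a finite disjoint union of open Wulff shapes. The last
paragraph of the proof of Theorem~\ref{thm:conn} shows that their closures are
components of $C$. So (c) is necessary for the conclusion of
\cite[Theorem 6.15]{HS}.
\end{Remark}

\section{Unbounded sets}\label{sec:unbounded}

\subsection{The mean curvature case}

For $k=1$ the Minkowski formula needs no boundedness assumption. The reason is
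that an unbounded set of finite volume must be thin at infinity, while its
thickness satisfies an elliptic equation. Step 1 below is in the spirit of
Hutchinson's curvature varifolds \cite{Hut}, and Step 5 of the maximum principle
at infinity \cite{MeR} and Yau's Liouville theorems \cite{Ya}.

\begin{Theorem}\label{thm:k1}
If $0<V<\infty$ and $P_1=cP_0$ a.e., then \eqref{mink} holds with $k=1$.
\end{Theorem}

\begin{proof}
We write $K$ for positive constants depending only on $n,\phi,R,\eps,c$; the words
``small'' and ``fixed'' refer to the same data. Let $M\subseteq\Sigma$ be the
support of $P_0\mu$.

\emph{Step 1: $\xi|M$ is an immersion with bounded curvature.}
Where $P_0=P_1=0$, two eigenvalues $1-\eps\chi_i$ of $\Der\xi$ vanish. Where
$P_0>0$, the relations $\sum\kappa_i=c$ and $\kappa_i\ge-\frac1{2\eps}$ bound the
$\kappa_i$, and hence bound $(\Der\xi)^{-1}$. In both cases
\begin{equation}\label{minors}
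|{\textstyle\bigwedge_{n-1}}\Der\xi|\le KP_0 .
\end{equation}
Let $y_0\in M$ and $e=u(y_0)$. Let $U=\{y\in\Sigma:|y-y_0|<s\}$, with $s$ fixed so
that $u\bullet e\ge\frac12$ on $U$ and $\xi(U)$ has diameter less than $R$. Let
$f:U\to e^\perp\cong\R^n$ be the orthogonal projection of $\xi-\xi(y_0)$. Then
$\det\Der f=(u\bullet e)P_0\ge P_0/2$.

If $f(y)=f(y')$, then $\xi(y)=\xi(y')$ by \eqref{fed}. If also $y\ne y'$, then the
convexity of the normal cone provides an arc in this fibre of $f$ issuing from
$y$. Almost every fibre is finite by the area formula, and so has at most one
point.

For a Lipschitz function $h$ on $\Sigma$ vanishing outside $U$, put
$\hat h(x)=\sum_{f(y)=x}h(y)$. Let $\varphi\in\mathcal C^\infty_c(\R^n)$. Stokes'
theorem for $h\,\varphi(f)\,df_2\wedge\dots\wedge df_n$, together with \eqref{minors}
and the area formula, gives
\[
\Big|\int\hat h\,\partial_1\varphi\,dx\Big|
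=\Big|\int_U\varphi(f)\,dh\wedge df_2\wedge\dots\wedge df_n\Big|
\le K\Lip(h)\int|\varphi|\,dx .
\]
The same holds for the other coordinates, so $\hat h$ has a $K\Lip(h)$-Lipschitz
representative.

Take $h=(s-|y-y_0|)_+$. As $y_0\in M$, the image under $f$ of every neighbourhood
of $y_0$ has positive measure. Hence $\hat h(0)=s$, and $\hat h\ge s/2$ on an open
ball $B$ about $0$ of fixed radius. Apply the estimate also to the components of
$h\cdot(y-y_0)$ and divide by $\hat h$. This shows that the a.e.\ defined inverse
of $f$ extends to a $K$-Lipschitz map $\gamma:B\to U$, with $f\circ\gamma=\mathrm{id}$
and $\gamma(0)=y_0$. By invariance of domain $\gamma(B)$ is open in $\Sigma$. No arc
in a fibre of $f$ can therefore issue from it, so $\gamma(B)=f^{-1}(B)$.

Thus $M$ is open and closed in $\Sigma$, and $\xi$ maps a neighbourhood of $y_0$ of
fixed size, with bi-Lipschitz constant $K$, onto a graph over $B$. This graph has
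the Lipschitz normal $u$, so it is $\mathcal C^{1,1}$ with curvature at most $K$. We
call it the \emph{sheet} of $y_0$. From now on, derivatives on $M$ refer to the
immersion $\xi$, whose area element is $dA=P_0\,d\Hn$. In particular
$\trace\Der\nu=\sum\kappa_i=c$.

\emph{Step 2: a reduction.}
Letting $t\to0$ in the divergence theorem for $C_t$ gives
\begin{equation}\label{gauss}
\int_C\Div\Phi\,d\Lm=\int_M\Phi(\xi)\bullet u\,dA\qquad
\text{for }\Phi\in\mathcal C^1_c(\R^{n+1},\R^{n+1}).
\end{equation}
Let $\Pi v=v-(u\bullet v)\nu/\phi(u)$ be the projection onto $u^\perp$ along $\nu$.
For locally Lipschitz $Y:M\to\R^{n+1}$ the product rule yields
\begin{equation}\label{div}
\Div_M\big(\phi(u)\Pi Y\big)=\phi(u)\trace(\Pi\circ\Der Y)-c\,u\bullet Y ,
\end{equation}
because the two remaining terms containing $\Der u$ cancel by its symmetry. With
$Y=\xi$ we obtain $n\int\phi(u)\,dA=c\int\xi\bullet u\,dA$ on every compact component
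of $M$. If $c=0$, there is therefore no such component. If $M$ is compact, then
\eqref{gauss} and $V<\infty$ show that $C$ has measure zero outside a large ball,
and then that $\int_M\xi\bullet u\,dA=(n+1)V$; this gives \eqref{mink}.

It remains to prove that $M$ is compact if $c\ne0$, and that $M$ has a compact
component if $c=0$. The latter shows that $c=0$ does not occur.

\emph{Step 3: the thickness.}
Let $y,z\in M$ with $\ell=|\xi(y)-\xi(z)|$ small. Apply \eqref{fed} at $\xi(z)$ to
points $\xi(y)+tv+O(t^2)$ of the sheet of $y$, where $v\perp u(y)$ and $|v|=1$. We
get $u(z)\bullet v\le K(t+\ell/t)$ for small $t>0$, whence
\begin{equation}\label{sqrt}
\min_\pm|u(z)\pm u(y)|\le K\sqrt\ell .
\end{equation}
Recall that $z=\xi(z)+\eps\nabla\phi(u(z))$. So all $z\in M$ with $\xi(z)$ in a fixed
neighbourhood of $\xi(y)$ belong either to the sheet of $y$ or to one further,
\emph{opposite} sheet, with normal close to $-u(y)$.

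Let $u(y)$ point upwards. By \eqref{fed}, no point of $C$ in this neighbourhood
lies above the sheet of $y$. By \eqref{gauss}, $\bm1_C$ is a.e.\ locally constant
off the sheets, and drops by one when a sheet is crossed in the direction of its
normal. Hence, in a cylinder of fixed size about $\xi(y)$, the opposite sheet (if
present) lies weakly below the sheet of $y$. Up to a null set, $C$ is there the
region below the sheet of $y$ and above the opposite one.

For a small fixed $w_0\in(0,\frac12)$, restricted further in Step 5, put
\[
w(y)=\inf\big(\{w_0\}\cup\{\|\xi(z)-\xi(y)\|:z\in M,\ u(z)\bullet u(y)<0\}\big).
\]
Locally $w$ is the truncated distance from the opposite sheet, so it is
$K$-Lipschitz on sheets. It is at most $K$ times the vertical thickness of $C$ in
the cylinder. Covering $M$ by balls of fixed radius with bounded overlap, we find
\begin{equation}\label{L1}
\int_Mw\,dA\le KV,\qquad A(\{y\in M:|y|\le r\})\le Kr^{n+1}\quad\text{for }r\ge1 .
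\end{equation}
Moreover $w\not\equiv0$, since otherwise the right side of \eqref{gauss} would
always vanish.

\emph{Step 4: an equation for $w$.}
On $\{w<w_0\}$ let $a_*$ be the point of the opposite sheet nearest to $\xi(y)$,
and mark the quantities at that point by $*$. A sheet, slightly shrunk, extends
to an entire $\mathcal C^{1,1}$ graph of reach at least $1/K$. So $a_*$ is locally
$K$-Lipschitz in $y$ by Lemma~\ref{lem:proj}. We have $a_*=\xi+w\nu_*$.
Differentiating in a direction $v\perp u$, and splitting the result along $\nu_*$
and $u_*^\perp$, we get
\[
\partial_vw=-\frac{u_*\bullet v}{\phi(u_*)},\qquad
\Der a_*(v)-w\,\Der\nu_*(v)=\Pi_*v .
\]
As $|\Der\nu_*(v)|\le K|\Der a_*(v)|$ and $\Pi_*$ is injective on $u^\perp$, the map
$a_*$ has non-zero Jacobian a.e. Preimages of null sets are therefore null, and
the chain rule applies. It gives $\Der\nu_*=L\circ\Pi_*$, where $L$ is an
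endomorphism of $u_*^\perp$ with $|L|\le K$ and eigenvalues
$\kappa_{*i}/(1-w\kappa_{*i})$. Thus $c\le\trace L\le c+Kw$.

Put $\vartheta=|u+u_*|$, so that $\vartheta\le K\sqrt w$ by \eqref{sqrt}. Since
$\phi$ is even, $\mathcal C^2$ and uniformly convex,
\[
|\nu+\nu_*|\le K\vartheta,\qquad
\vartheta^2/K\le\phi(u)+u\bullet\nu_*\le K\vartheta^2 .
\]
Consider the tangent field $X=\phi(u)\Pi\nu_*=\phi(u)\Pi(\nu+\nu_*)$. We have
\begin{align*}
u_*\bullet X&=\phi(u)\phi(u_*)-(u\bullet\nu_*)(u_*\bullet\nu)\ge\vartheta^2/K,\\
\trace(\Pi L\Pi_*)&=\trace L-(u+u_*)\bullet L\Pi_*(\nu+\nu_*)/\phi(u).
\end{align*}
Together with \eqref{div}, this gives a.e.\ on $\{w<w_0\}$
\begin{equation}\label{eqw}
|X|\le K\vartheta,\qquad X\bullet\nabla w\le-\vartheta^2/K,\qquad
|\Div_MX-\phi(u)(c+\trace L)|\le K\vartheta^2 ,
\end{equation}
with $K$ independent of $w_0$.

\emph{Step 5: conclusion.}
Let $c\ne0$ and suppose that $M$ is unbounded. As $w$ is Lipschitz on sheets and
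integrable, $w\to0$ at infinity. By \eqref{eqw}, $X$ and $\Div_MX-2c\phi(u)$ tend to
zero uniformly on distant sheets. Integration against a bump function of fixed
size gives a contradiction. So $M$ is compact.

Let $c=0$, so that $\Div_MX\ge-K\vartheta^2$. Put $\alpha=\frac1{n+1}$ and
$b(t)=(t+s)^{-\alpha}-(w_0+s)^{-\alpha}$, where $0<s<w_0$. If $w_0$ is small enough,
then \eqref{eqw} gives
\[
\Div_M\big(b(w)X\big)\ge\vartheta^2(w+s)^{-\alpha-1}/K\qquad\text{on }\{w<w_0\}.
\]
The field $b(w)X$, extended by zero, is locally Lipschitz on $M$. Let $\zeta$ be a
cut-off function that equals $1$ for $|y|\le r$, vanishes for $|y|\ge2r$, and has
$|\nabla\zeta|\le K/r$. Integrate against $\zeta^2$ and use the Cauchy--Schwarz
inequality. Since $w+s\le1$, we get
\[
\int_{\{w<w_0\}}\zeta^2\vartheta^2\,dA
\le\int_{\{w<w_0\}}\zeta^2\vartheta^2(w+s)^{-\alpha-1}dA
\le K\int_M|\nabla\zeta|^2(w+s)^{1-\alpha}dA .
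\]
Let $s\to0$. By H\"older's inequality and \eqref{L1}, the right side is then at
most $Kr^{-2}V^{1-\alpha}r^{(n+1)\alpha}=KV^{1-\alpha}/r$. Letting $r\to\infty$ gives
$\vartheta=0$, hence $\nabla w=0$ a.e.\ on $\{w<w_0\}$. So $w$ is constant on each
component of $M$, and positive on one of them. This component has finite area by
\eqref{L1}. As sheets have fixed size, it is compact.
\end{proof}

\subsection{A counterexample in higher order}\label{sec:example}

\begin{proof}[Proof of Theorem~\ref{B}]
We look for a set $C=\{(x,z)\in\R^3\times\R^{12}:|z|\le f(|x|)\}$ with $f>0$. Write
$s=|x|$ and $f'=-\tan\theta$. The principal curvatures of $\partial C$ are
\[
\alpha=\frac{\sin\theta}{s}\ \text{(twice)},\qquad
\beta=\frac{\cos\theta}{f}\ \text{($11$ times)},\qquad \gamma=(\sin\theta)' .
\]
We require that $\sigma_{12}=\binom{14}{12}=91$, that is,
\begin{equation}\label{ode}
\gamma\,(\beta^{11}+22\alpha\beta^{10}+55\alpha^2\beta^9)
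+2\alpha\beta^{11}+11\alpha^2\beta^{10}=91 .
\end{equation}
For thin tubes this resembles the supercritical Lane--Emden equation
$-\Delta f=91f^{11}$ on $\R^3$, which motivates the choices below. We use the
shooting method, in the manner of \cite{BLP}. A dot denotes $s\,d/ds$.

\emph{Step 1: the initial value problem.}
For $\alpha,\beta>0$, equation \eqref{ode} defines $\gamma$ as a smooth function of
$(\alpha,\beta)$. The difference $\gamma-\alpha$ has the sign of
$91-3\alpha\beta^{11}-33\alpha^2\beta^{10}-55\alpha^3\beta^9$. So it has the sign of
$h(\beta)-\alpha$, where $h$ is strictly decreasing and $h(1)=1$, and its
$\alpha$-derivative is negative at $\alpha=h(\beta)$.

Given $a\in(0,1]$, put $t=s^2$ and $f=a+tj$. Then \eqref{ode} becomes
\[
\dot t=2t,\qquad\dot\alpha=\gamma-\alpha,\qquad
\dot j=-2j-\frac{\alpha}{\sqrt{1-t\alpha^2}},\qquad\text{where }
\beta=\frac{\sqrt{1-t\alpha^2}}{a+tj}.
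\]
At the equilibrium $(t,\alpha,j)=(0,h(1/a),-h(1/a)/2)$ the linearization is
triangular, with the eigenvalue $2$ and two negative eigenvalues. By the unstable
manifold theorem, the unstable curve is a smooth graph over the $t$-axis that
depends continuously on $a$. It yields a solution with $f(0)=a$ for which $f(|x|)$
is smooth. For $a=1$ this is the sphere $f=\sqrt{1-s^2}$.

Let $a<1$, and continue the solution to the maximal interval $(0,S)$ on which
$f>0$ and $0<\theta<\pi/2$. Put
\[
q=-\frac{sf'}{f},\qquad e=\frac\alpha\beta,\qquad v=\frac\gamma\alpha,\qquad
m=\frac{91}{\alpha\beta^{11}}=v(1+22e+55e^2)+2+11e .
\]
As $m>0$, we have $v>-2$, so $s^2\sin\theta$ increases. Next,
$\dot\beta=q(\beta-\gamma)$. As long as $\gamma<\beta$, the function $h(\beta)$
decreases, while $\alpha$ increases wherever $\alpha<h(\beta)$. Hence
$\alpha\ge h(\beta)$, and so $\gamma\le\alpha\le\alpha(0)<1<1/a\le\beta$. These
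inequalities therefore persist on all of $(0,S)$. In particular $v\le1$, and $e$ is
non-increasing with $e\le a$. Since $\cos\theta=f\beta\ge f/a$, either $S=\infty$ or
$f\to0$ as $s\to S$.

\emph{Step 2: solutions that reach the axis.}
Let $I_1$ be the set of $a\in(0,1)$ with $S<\infty$. If $S=\infty$, then the
monotonicity of $s^2\sin\theta$ gives
\begin{equation}\label{global}
f(s)\ge\int_s^\infty\sin\theta(t)\,dt\ge s\sin\theta(s)\qquad\text{for all }s>0 .
\end{equation}
If $S<\infty$, this inequality fails near $S$. So $a\in I_1$ if and only if
$f<s\sin\theta$ somewhere. Thus $I_1$ is open. It contains all $a$ close to $1$,
because the sphere has $f<s\sin\theta$ at $s=0.9$.

\emph{Step 3: solutions that decay slowly.}
Using $qe=\tan^2\theta$, we compute
\[
\dot q=q\big(1+q+v(1+qe)\big),\qquad \dot m=m\big(1-v-11q(1-ve)\big).
\]
Also $v=m-2+O(e)$. Where the Pohozaev-type function $\Psi=6q+m$ equals $5$, we
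therefore have
\[
\dot\Psi=(q-m)\Psi-6q+3m+O(e)=-q-2m+O(e)\le-\tfrac56+O(e),
\]
with an absolute constant in $O(e)$. Fix $e_0>0$ so that the right side is
negative for $e<e_0$. Let $I_2$ be the open set of $a\in(0,1)$ for which $e<e_0$
and $\Psi<5$ at some $s>0$. These two inequalities persist, and $q<\frac56$
prevents $f$ from reaching zero. So $I_1\cap I_2=\varnothing$. As $s\to0$ we have
$q\to0$, while $m\le3+O(a)$. Hence $I_2$ contains all small $a$.

\emph{Step 4: the example.}
By connectedness there is $a\in(0,1)\setminus(I_1\cup I_2)$. For this value
$S=\infty$. By \eqref{global}, $\theta\to0$ and $e=f\tan\theta/s\to0$ as
$s\to\infty$. Since $a\notin I_2$, eventually $6q\ge5-m\ge2-O(e)$. Thus
$f=O(s^{-3/10})$, and the volume of $C$, a multiple of $\int_0^\infty f^{12}s^2\,ds$,
is finite.

The Hessian of $f(|x|)$ has the bounded eigenvalues $-\gamma/\cos^3\theta$ and
$-\alpha/\cos\theta$. So the hypograph $H\subseteq\R^4$ of this function has positive
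reach. The points of $C$ nearest to $(x,z)\notin C$ are the points $(x',tz/|z|)$
with $(x',t)\in H$ nearest to $(x,|z|)$. Hence $C$ has positive reach.

Finally, let $\sigma_i'>0$ be the symmetric functions of the thirteen curvatures
$\alpha,\beta$, so that $\sigma_i=\sigma'_{i-1}(\gamma+\sigma_i'/\sigma'_{i-1})$. The
quotients $\sigma_i'/\sigma'_{i-1}$ decrease in $i$ by Newton's inequalities. So
$\sigma_{12}>0$ implies $\sigma_i>0$ for all $i\le12$. The assertions now follow from
\eqref{theta} and \eqref{JP}, with $\lambda=91/13=7$.
\end{proof}

\end{document}
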